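# Pure radiation with parallel rays from one application of the Frobenius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leistner and Nurowski characterised the conformal classes that contain a pure radiation metric with parallel rays by the existence of a parallel totally null plane in the tractor bundle. We give a short proof. A tractor $(\rho,\mu,\sigma)$ defines a 1-form $\mu+\sigma\,dt$ on $M\times\mathbb R$. For a parallel totally null subbundle these forms satisfy the Frobenius condition, and a level set of a first integral is the graph of the logarithm of the required conformal factor. The argument works in every signature and every rank, so it also proves Lischewski's generalisation.

## 1. The theorem and earlier proofs

Let $(M,c)$ be a smooth conformal manifold of dimension $n>2$ and arbitrary signature. Let $\mathcal T$ be its standard tractor bundle, with the normal tractor connection. A metric is a *pure radiation metric with parallel rays*, or an *aligned pure radiation metric*, if there is a nowhere vanishing null 1-form $\kappa$ with

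$$\nabla\kappa=f\otimes\kappa,\qquad \operatorname{Ric}=\phi\,\kappa\otimes\kappa$$

for some 1-form $f$ and function $\phi$.

**Theorem 1** (Leistner–Nurowski [LN, Theorem 2]).

(a) *If $\mathcal T$ has a parallel totally null subbundle of rank 2, then on an open dense subset of $M$ the class $c$ contains an aligned pure radiation metric.*

(b) *Conversely, if $c$ contains an aligned pure radiation metric on an open set $U$, then $\mathcal T|_U$ has a parallel totally null subbundle of rank 2.*

In [LN] this is written as one "if and only if", without naming the domain of the plane in the converse. The proof there constructs the plane over the domain of the metric, as in (b), and [Li] states the converse in that form. Section 4 shows that the plane need not exist on all of $M$, even when $U$ is dense.

### Earlier work

Leistner [Le] proved the Lorentzian case, and [LN] treats arbitrary signature. The proof in [LN] extracts a null line field $L\subset TM$ from the plane and shows, through several lemmas, that $L^\perp$ is integrable. It then rescales the metric to remove the trace of a second fundamental form of $L^\perp$. In the arXiv text, this normalisation does not yet imply the conclusion (see Section 4).

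Lischewski [Li, Theorem 1] extended the result to subbundles of any rank $k$, referring to [LN] for $k=2$. His proof has at least ten steps. It applies the Frobenius theorem to both $L$ and $L^\perp$, uses the Poincaré lemma along leaves, takes second tractor derivatives, and changes the metric in two stages. These three papers are the sources cited for the result in [ALLN], and I know of no simpler proof.

### What is new

The contribution is the proof. The arguments of [LN] and [Li] first construct distributions on $M$ and then adjust the metric to them. Here the metric is found first, in one step, from the identity (5) below, and the null distribution is read off afterwards.

The proof needs no distribution $L^\perp$, second fundamental form, adapted frame, curvature identity or second rescaling. The construction of the metric uses only one property of the Schouten tensor, its symmetry. Since the rank plays no role, we prove the result for all ranks at once.

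## 2. Tools and the general statement

We use the usual description of the tractor bundle [BEG], with the density bundles trivialised. Each metric $g\in c$ identifies tractors with triples

$$S=(\rho,\mu,\sigma)\in\mathbb R\oplus T^*M\oplus\mathbb R .$$

The tractor metric and connection are

$$h(S,S')=\rho\sigma'+\sigma\rho'+g(\mu,\mu'),\tag{1}$$

$$\nabla_XS=\Big(X\rho-\mathsf P(X,\mu^\sharp),\ \ \nabla_X\mu+\rho\,g(X,\cdot)+\sigma\,\mathsf P(X,\cdot),\ \ X\sigma-\mu(X)\Big).\tag{2}$$

On the right, $\nabla$ is the Levi-Civita connection and $\mathsf P$ is the Schouten tensor. It is the symmetric tensor determined by $\operatorname{Ric}=(n-2)\mathsf P+(\operatorname{tr}\mathsf P)\,g$.

With respect to $\hat g=e^{2u}g$, the same tractor has components

$$\hat\rho=e^{-u}\big(\rho-g(\mu,du)-\tfrac12\sigma\,g(du,du)\big),\qquad \hat\mu=e^u(\mu+\sigma\,du),\qquad \hat\sigma=e^u\sigma.\tag{3}$$

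A subbundle is *parallel* if covariant differentiation preserves its sections. It is *totally null* if the metric vanishes identically on it.

Apart from these definitions, we use only the implicit function theorem and the following classical result.

**Frobenius theorem** [BCG, Chapter II, Theorem 1.1]. *Let $\theta_1,\dots,\theta_k$ be pointwise linearly independent 1-forms with $d\theta_i=\sum_j\alpha_{ij}\wedge\theta_j$ for some 1-forms $\alpha_{ij}$. Then near each point there are functions $F_1,\dots,F_k$ whose differentials have the same pointwise span as the $\theta_i$.*

Following [ALLN], call a pair $(g,N)$ *null Ricci Walker* if $N$ is a totally null subbundle of the cotangent bundle, $N$ is parallel for $g$, and $\operatorname{Ric}(X,\cdot)\in N$ for all $X$.

**Theorem 2** (all ranks; compare [Li]). *Let $k\ge1$.*

(a) *Let $\mathcal H\subset\mathcal T$ be a parallel totally null subbundle of rank $k$. Then*

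$$M_0=\{x\in M:\ \mathcal H_x\text{ contains a tractor with }\sigma\neq0\}$$

*is open and dense. Near each point of $M_0$ there is a null Ricci Walker pair $(g,N)$, with $g\in c$ and $N$ of rank $k-1$, such that $\mathcal H=0\oplus N\oplus\mathbb R$ with respect to $g$. There is also a single such pair on an open dense subset of $M$, with $N$ a trivial bundle.*

(b) *If $(g,N)$ is null Ricci Walker on an open set $U$, with $g\in c|_U$, then $0\oplus N\oplus\mathbb R\subset\mathcal T|_U$ is parallel and totally null.*

Theorem 1 is the case $k=2$. Indeed, a line bundle $N=\mathbb R\kappa$ is parallel exactly when $\nabla\kappa=f\otimes\kappa$. A symmetric tensor takes values in $N$ exactly when it is a multiple of $\kappa\otimes\kappa$.

## 3. Proof of Theorem 2

### Step 1. The set $M_0$ is open and dense

The set $M_0$ is open by continuity, and it is independent of the metric by (3). Suppose that $\sigma$ vanishes on $\mathcal H$ over a nonempty open set $V$. For each local section $S$ of $\mathcal H|_V$, the derivative $\nabla_XS$ lies in $\mathcal H$, so its last component $-\mu(X)$ is zero. Thus $\mu$ also vanishes on $\mathcal H|_V$. Then the middle component $\rho\,g(X,\cdot)$ of $\nabla_XS$ is zero too. Hence $\mathcal H|_V=0$, a contradiction.

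### Step 2. Finding the metric

Fix $x_0\in M_0$. Take any $g\in c$ and any frame $S_i=(\rho_i,\mu_i,\sigma_i)$ of $\mathcal H$ on a neighbourhood $V\subset M_0$ of $x_0$. On $V\times\mathbb R$, with coordinate $t$ on $\mathbb R$, put

$$\theta_i=\mu_i+\sigma_i\,dt,\qquad i=1,\dots,k.$$

These forms are pointwise independent. A nontrivial relation at $(x,t)$ would give a tractor $(\rho,0,0)\in\mathcal H_x$ with $\rho\ne0$. By (1), it would not be orthogonal to an element of $\mathcal H_x$ with $\sigma\neq0$.

Since $\mathcal H$ is parallel, $\nabla S_i=\sum_j\omega_{ij}\otimes S_j$ for some 1-forms $\omega_{ij}$. Take the last component of this equation and the skew part of its middle component. Because $g$ and $\mathsf P$ are symmetric, (2) gives

$$d\sigma_i=\mu_i+\sum_j\sigma_j\,\omega_{ij},\qquad d\mu_i=\sum_j\omega_{ij}\wedge\mu_j.\tag{4}$$

Therefore

$$d\theta_i=d\mu_i+d\sigma_i\wedge dt=\sum_j\omega_{ij}\wedge\theta_j-dt\wedge\theta_i.\tag{5}$$

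By the Frobenius theorem, near $(x_0,0)$ the $\theta_i$ have the same span as the differentials of $k$ functions. Some $\theta_i(\partial_t)=\sigma_i$ is nonzero at $x_0$, so one of these functions, $F$, has $\partial_tF\neq0$ near $(x_0,0)$. Its level set through that point is locally a graph $t=u(x)$.

Along the graph, $dF=(\partial_tF)(dt-du)$, so $dt-du$ lies in the span of the $\theta_i$. This means that, for every $x$ near $x_0$, the fibre $\mathcal H_x$ contains a tractor of the form

$$(\rho,\,-du,\,1).$$

Now use the metric $\hat g=e^{2u}g$. By (3), this tractor becomes $(\hat\rho,0,e^u)$, and $\hat\rho=0$ because it is null. So $\mathcal H$ contains $(0,0,1)$. Every element of $\mathcal H$ is orthogonal to $(0,0,1)$ and hence has first component zero. Thus, with respect to $\hat g$,

$$\mathcal H=0\oplus N\oplus\mathbb R$$

for a subbundle $N$ of rank $k-1$. By (1), $N$ is totally null.

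### Step 3. Reading off the geometry

Let $g$ be any local metric in $c$, and let $N$ be a totally null subbundle of the cotangent bundle. Then $0\oplus N\oplus\mathbb R$ is totally null. For a section $\mu$ of $N$, (2) gives

$$\nabla_X(0,0,1)=\big(0,\ \mathsf P(X,\cdot),\ 0\big),\qquad \nabla_X(0,\mu,0)=\big(-\mathsf P(X,\mu^\sharp),\ \nabla_X\mu,\ -\mu(X)\big).$$

If $\mathsf P(X,\cdot)\in N$, then $\mathsf P(X,\mu^\sharp)=0$, since $N$ is totally null. So $0\oplus N\oplus\mathbb R$ is parallel if and only if $N$ is parallel and $\mathsf P$ takes values in $N$.

A self-adjoint endomorphism with totally null image has square zero, hence trace zero. Also $\operatorname{tr}\operatorname{Ric}=2(n-1)\operatorname{tr}\mathsf P$. So if either $\mathsf P$ or $\operatorname{Ric}$ takes values in $N$, then $\operatorname{Ric}=(n-2)\mathsf P$ and both do.

Hence $0\oplus N\oplus\mathbb R$ is parallel if and only if $(g,N)$ is null Ricci Walker. This proves (b). Applied to the metric $\hat g$ of Step 2, it proves the local assertion in (a).

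### Step 4. One metric on an open dense set

Cover $M_0$ by open sets $V_1,V_2,\dots$, each carrying a pair as above with $N$ trivial. The sets

$$U_i=V_i\setminus\bigcup_{j<i}\overline{V_j}$$

are open and disjoint, so the pairs restricted to them define one smooth pair on $\bigcup_iU_i$, with $N$ trivial. This union is dense. Indeed, a nonempty open set $W\subset M$ meets some $V_i$ by Step 1, and for the least such $i$ we have $W\cap V_i\subset U_i$.

This proves Theorem 2, and with it Theorem 1. ∎

## 4. Remarks

Nothing in this section is needed for the proof.

**Origin of the forms $\theta_i$.** The manifold $M\times\mathbb R$ is the bundle of metrics in $c$, with $(x,t)$ standing for $e^{2t}g_x$. In the ambient description of tractors [ČG], a tractor is a covector along this bundle, and its restriction to the bundle is a multiple of $\mu+\sigma\,dt$. Identity (5) is the counterpart of the classical fact that a distribution parallel for a torsion-free connection is integrable.

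**The distribution $L$.** The distribution used in [LN] and [Li] is $L=\{\mu^\sharp:(\rho,\mu,0)\in\mathcal H\}$. In the metric of Step 2 it equals $N^\sharp$, which is parallel. So $L$ has rank $k-1$ on $M_0$, and the integrability of $L$ and $L^\perp$ follows from the theorem.

**Normalising the null line is not enough.** The proof in the July 2011 arXiv text of [LN] chooses a metric in which $\mathcal H\cap\{\sigma=0\}$ is spanned by $(0,\kappa,0)$. It then concludes that $\mathcal H=0\oplus\mathbb R\kappa\oplus\mathbb R$. (I have not compared the journal version.) In general a further rescaling is needed, as the following example shows.

Take the flat metric $g=2\,dv\,dz+\sum_i dx_i^2$ and the parallel plane $\mathcal H=0\oplus\mathbb R\,dz\oplus\mathbb R$. With respect to $e^{2x_1}g$, the line $\mathcal H\cap\{\sigma=0\}$ is still spanned by $(0,dz,0)$. But by (3), $\mathcal H$ now contains

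$$\big(-\tfrac12e^{-x_1},\ e^{x_1}dx_1,\ e^{x_1}\big),$$

whose first component is nonzero. Step 2 avoids this problem by normalising a tractor with $\sigma\ne0$. Orthogonality then normalises all the others.

**The plane in Theorem 1(b) need not exist on all of $M$.** Consider Minkowski space $\mathbb R\times\mathbb R^{n-1}$, with metric $-ds^2+|dy|^2$ and isometry $\iota(s,y)=(s,-y)$. Let $M=\{y\neq0\}/\iota$. The half-space $y_1>0$ embeds in $M$ as an open dense subset. There the metric is flat and has a parallel null 1-form, so it is an aligned pure radiation metric.

By (2), the tractor bundle of Minkowski space is trivialised by the parallel sections

$$S=(-r,\,d\sigma,\,\sigma),\qquad \sigma=a+bs+w\cdot y+\tfrac r2\big(|y|^2-s^2\big),$$

where $a,b,r\in\mathbb R$ and $w\in\mathbb R^{n-1}$. They satisfy $h(S,S)=-2ar-b^2+|w|^2$, and $\iota$ acts on them by $w\mapsto-w$.

Suppose $M$ had a parallel totally null tractor plane. Since $\{y\ne0\}$ is connected, the lift of the plane would be spanned by a fixed two-dimensional space $E$ of these sections. The space $E$ would be totally null and $\iota$-invariant. For $S\in E$, the element $S-\iota^*S\in E$ has square length $4|w|^2$, so $w=0$. Then $E$ is a totally null plane for the nondegenerate form $-2ar-b^2$ in three variables, which is impossible.
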